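\documentclass[prl,aps,amssymb,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dense Zero Modes in Quantum Hall Effects on Fuzzy Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact zero-energy states on fuzzy $2k$-spheres that are much denser than the Laughlin-like liquid of filling $m^{-\frac12k(k+1)}$.
For large $k$ and every odd $m\ge3$, they are ground states of every frustration-free Hamiltonian that annihilates the Laughlin-like state and couples at most $\frac15k(k+1)$ electrons at a time.
Each such Hamiltonian therefore has extensive ground state entropy and zero charge gap at the Laughlin filling.
For two-body interactions this holds for $k\ge6$ with $m\ge3$, for $k\ge4$ with $m\ge5$, and for $k\ge3$ with $m\ge17$.
At fixed $m$, zero modes persist up to the filling $(\sqrt2-1)^{\frac12k(k+1)}$ divided by a polynomial in $k$.
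The same results hold on $\mathbb{C}P^n$, where they disprove in high dimensions the asserted uniqueness of the Laughlin-like ground state.
\end{abstract}

\maketitle

Hasebe and Kimura placed electrons on fuzzy spheres and obtained quantum Hall (QH) systems in all even dimensions \cite{HK}.
Their family contains the four dimensional system of Zhang and Hu \cite{ZH} and the eight dimensional spinor system of Bernevig et al.\ \cite{Bernevig}.
It parallels the constructions of Karabali and Nair on $\mathbb{C}P^n$ \cite{KN} and of Meng on ordinary spheres \cite{Meng}.
They proposed the $m$-th power of the Slater determinant as an incompressible liquid of filling $m^{-\frac12k(k+1)}$.
Their evidence for incompressibility was the pair distribution at $m=1$, and no interaction was specified.
Effective theories of such fractional liquids were developed later \cite{Hasebe14,AKN}.

In two dimensions, the incompressibility of the Laughlin state is explained by a parent Hamiltonian, for which it is the unique densest zero mode \cite{Haldane,TK}.
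Chern \cite{Chern} and Chern and Lee \cite{CL} built two-body parent Hamiltonians on $S^4$ and on $\mathbb{C}P^n$, and argued that the Laughlin-like ground state is again unique.
This claim has been made for general $n$ \cite{Chern11}.
Wang, Klevtsov and Douglas confirmed it numerically for small systems on $\mathbb{C}P^2$ and related the zero modes there to a theorem of Haiman \cite{WKD,Haiman}.
Zhao, Meng, Zhu and Wu found a unique ground state and a quasiparticle gap for four electrons on $S^4$ \cite{Zhao}.
The checks concern complex dimension two or three.

In this article, we prove that the picture changes in higher dimensions.
Denser zero modes exist in abundance, and they cannot be removed by a better choice of the parent Hamiltonian, even if many-body terms are allowed.
We first find a space of states that all few-body parent Hamiltonians must annihilate.
We then bound its dimension from below by adding electrons one at a time.
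This induction is modelled on the Golod-Shafarevich inequality \cite{GS} and the quantum Lov\'asz local lemma \cite{AKS,SMLM}.
Those results rely on a tensor product structure, which identical fermions in a Landau level do not have.
The new ingredient is an operator inequality that controls how many states are lost in antisymmetrization.

\vspace{3mm}
The configuration space of an electron on the fuzzy $2k$-sphere is $X=SO(2k+1)/U(k)$ \cite{HK}.
Its complex dimension is
\begin{equation}
n=\tfrac12k(k+1).
\end{equation}
The components of the Hopf spinor are the holomorphic sections of a very ample line bundle $L$.
The lowest Landau level with monopole index, or flux, $I$ is $V_I=H^0(X,L^I)$.
It is the irreducible representation $(0,\cdots,0,I)$ of $Spin(2k+1)$, and its dimension is $d(I)=\text{const}\cdot I^n(1+O(1/I))$.
We only use that $X$ is a smooth projective variety, that $L$ is very ample, and that every $V_I$ is irreducible under a compact symmetry group.
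Thus everything below also applies to $X=\mathbb{C}P^n$ with $L=\mathcal O(1)$.

Let $m\ge3$ be odd, and let $\{\Phi_\alpha\}$ be a basis of $V_I$.
The Laughlin-like wave function is
\begin{equation}
\Phi_{L}=\bigl(\det[\Phi_\alpha(x_i)]\bigr)^m .
\end{equation}
It describes $N_0=d(I)$ electrons at flux $Q=mI$, where there are $M=d(Q)$ orbitals.
The filling $N_0/M$ tends to $m^{-n}$ as $I\to\infty$.

By an $r$-body parent Hamiltonian we mean any operator
\begin{equation}
H=\sum_{s=1}^{r}\ \sum_{i_1<\cdots<i_s}h^{(s)}_{i_1\cdots i_s},
\quad h^{(s)}\ge0,\quad H\Phi_L=0,
\label{parent}
\end{equation}
where $h^{(s)}$ acts on $\Lambda^sV_Q$.
The $h^{(s)}$ may depend on $I$, and they need not be short ranged or rotationally invariant.
The same formula defines $H$ for any electron number $N$.
We call a filling $\nu$ {\it attainable} if, for all sufficiently large $I$, every $r$-body parent Hamiltonian satisfies
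\begin{equation}
\dim\ker H\big|_{\Lambda^NV_Q}\ \ge\ \frac{(M/2)^N}{N!}
\quad\text{for all }N\le\nu M .
\label{main}
\end{equation}
The right side is at least $2^{-N}$ times the dimension of the whole $N$-electron space.
Our results are the following.

(A) {\it There is an absolute constant $n_0$ such that, for $n\ge n_0$, every odd $m\ge3$ and every $r\le\frac25n$, the filling $\nu=(1.01/m)^n$ is attainable.}

(B) {\it For $r=2$, every $n\ge2$ and every odd $m\ge3$, the filling}
\begin{equation}
\nu=\frac{(\sqrt2-1)^n}{8\binom{n+m-2}{n}}
\label{nuB}
\end{equation}
{\it is attainable. For any fixed $m$ and $r$, it is attainable once $n$ is large enough.}

(C) {\it For $r=2$, some filling strictly above $m^{-n}$ is attainable if $n\ge21$ and $m\ge3$, if $n\ge10$ and $m\ge5$, or if $n\ge6$ and $m\ge17$.}

On fuzzy spheres, the range in (A) is $r\le\frac15k(k+1)$, and the dimensions in (C) are $k\ge6$, $k\ge4$ and $k\ge3$.

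\vspace{3mm}
We start with the states that all parent Hamiltonians annihilate.
Fix $r\le n$.
For a set $B$ of $s$ electrons, let $\mathfrak a_B$ be the ideal of the locus where their positions coincide.
A wave function vanishes there to order $\mu$ if it belongs to $\mathfrak a_B^{\mu}$.
We put
\begin{equation}
\mu_s=\tfrac12ms(s-1).
\end{equation}
Let $Z_N\subset\Lambda^NV_Q$ consist of the states that vanish to order $\mu_s$ whenever $s$ electrons coincide, for all $2\le s\le r$.
We claim that, for all large $I$, all $N$ and every $H$ of the form (\ref{parent}),
\begin{equation}
Z_N\subset\ker H .
\label{kernel}
\end{equation}

Freeze all but $r$ of the coordinates in $\Phi_L$, and let $S_r\subset\Lambda^rV_Q$ be the span of the functions so obtained.
By positivity, $h^{(r)}$ annihilates $S_r$.
Freezing all but $r$ coordinates of a state in $Z_N$ gives a state in $Z_r$.
Hence $h^{(r)}$ annihilates $Z_N$ provided that
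\begin{equation}
Z_r\subset S_r .
\label{support}
\end{equation}
The terms $h^{(s)}$ with $s<r$ are treated by the same inclusion with $s$ in place of $r$.
We prove (\ref{support}) in four steps.

First, $S_r$ contains every product of $m$ Slater determinants of $r$ orbitals from $V_I$.
Let $W\subset V_I$ be spanned by $r$ general orbitals $u_1,\cdots,u_r$.
By Bertini's theorem, their common zero set $Y$ is smooth of codimension $r$.
The ideal of $Y$, twisted by $L^I$, has the Koszul resolution with terms $\Lambda^{j+1}W\otimes L^{-jI}$, $0\le j\le r-1$.
Kodaira vanishing gives $H^j(X,L^{-jI})=0$ for $1\le j\le r-1<n$.
Therefore the orbitals that vanish on $Y$ are exactly those of $W$, and we can pick $N_0-r$ points of $Y$ that impose independent conditions on $V_I$.
Freeze $N_0-r$ electrons at these points.
In a basis beginning with the $u_a$, the Slater matrix becomes block triangular.
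Thus $\Phi_L$ reduces to a nonzero multiple of $\omega^m$, where $\omega=\det[u_a(x_b)]$.
By continuity $S_r$ contains $\omega^m$ for all choices of the $u_a$.
Now regard such determinants as functions on $(V_I^*)^r$.
The products of $m$ of them span the degree $m$ part of the Pl\"ucker ring, which is irreducible under $GL(V_I)$.
The $m$-th powers span a nonzero invariant subspace, hence the whole space.
Restriction to $X^r$ completes the step.

Second, every $\Psi\in Z_r$ lies locally in $\prod_{i<j}\mathfrak a_{ij}^m$.
We use Lemma 3.2 of Conca and Herzog \cite{CH}: nonzero ideals $\mathfrak b_1,\cdots,\mathfrak b_p$ of a polynomial ring, generated by linear forms, satisfy
\begin{equation}
\mathfrak b_1\cdots\mathfrak b_p=\bigcap_{\emptyset\ne A\subset\{1,\cdots,p\}}\Bigl(\sum_{j\in A}\mathfrak b_j\Bigr)^{|A|}.
\label{CH}
\end{equation}
By flatness this also holds for power series.
At a given point of $X^r$, use the same local coordinates for coinciding electrons.
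Apply (\ref{CH}) to the ideals $\mathfrak a_{ij}$ of the coinciding pairs, each repeated $m$ times; the other $\mathfrak a_{ij}$ are unit ideals.
A set $A$ is then the edge set of a multigraph.
Let $B_1,\cdots,B_t$ be its components with at least one edge.
The sum in (\ref{CH}) equals $\sum_l\mathfrak a_{B_l}$, and $|A|\le\sum_l\mu_{|B_l|}$.
The $\mathfrak a_{B_l}$ are generated by disjoint sets of relative coordinates.
Each Taylor monomial of $\Psi$ has degree at least $\mu_{|B_l|}$ in the $l$-th set, so its total degree in these coordinates is at least $|A|$.
Thus $\Psi$ lies in every ideal on the right of (\ref{CH}).

Third, let $\mathfrak j$ be the ideal sheaf on $X^r$ generated by the $r$-electron Slater determinants of flux $r$.
(For the ideal of alternants see \cite{Haiman,AP}.)
We show that $\prod_{i<j}\mathfrak a_{ij}\subset\mathfrak j$.
Since $L$ is very ample, $\mathfrak a_{ij}$ is generated by two-electron determinants $\theta_{ij}(x_i,x_j)$ of flux one.
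Choose one for each pair, and choose $e\in V_1$ that is nonzero at the $r$ points under consideration.
The functions
\begin{equation}
\varphi_j(y)=e(y)^{r-j+1}\prod_{i<j}\theta_{ij}(x_i,y)
\end{equation}
are orbitals of flux $r$ in $y$, with coefficients regular in the $x_i$.
Expanding in a basis shows that $\det[\varphi_j(x_l)]\in\mathfrak j$.
But $\varphi_j(x_l)=0$ for $l<j$, so this determinant is a unit times $\prod_{i<j}\theta_{ij}(x_i,x_j)$.
Together with the second step, this places $\Psi$ locally in $\mathfrak j^m$.

Fourth, we pass to global wave functions.
The sheaf $\mathfrak j^m$ is generated by products $\omega_1\cdots\omega_m$ of determinants of flux $r$.
Apply Serre vanishing to the sheaf of relations among these generators.
For large $I$ it gives
\begin{equation}
\Psi=\sum g\,\omega_1\cdots\omega_m,\qquad g\in V_{m(I-r)}^{\otimes r}.
\end{equation}
After antisymmetrizing, we may take each $g$ symmetric.
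Symmetric wave functions of flux $j$ are the sections of the $j$-th power of an ample bundle on the symmetric product of $X$.
Multiplication of sections of sufficiently high powers of an ample bundle is surjective (\cite{Laz}, Example 1.2.22).
Hence, for large $I$, $g$ is a sum of products $g_1\cdots g_m$ of symmetric functions of flux $I-r$.
Each $g_a\omega_a$ lies in $\Lambda^rV_I$ and is a combination of Slater determinants.
The first step now gives $\Psi\in S_r$.
This proves (\ref{support}) and (\ref{kernel}), with a threshold for $I$ that is independent of $H$ and $N$.

\vspace{3mm}
We turn to the dimension $z_N=\dim Z_N$, starting from $z_0=1$ and $z_1=M$.
The idea is to add a distinguishable electron that feels only part of the flux, and then to restore the missing flux in all possible ways before antisymmetrizing.
Write $Q=Q_1+Q_2$ and $M_i=d(Q_i)$.
Let $\{v_a\}$ and $\{f_c\}$ be orthonormal bases of $V_{Q_1}$ and $V_{Q_2}$.
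The multiplication map $V_{Q_1}\otimes V_{Q_2}\to V_Q$ is nonzero and equivariant, and the three representations are irreducible.
By Schur's lemma, the products $w_{ac}=\text{const}\cdot v_af_c$ can be normalized by a common constant so that
\begin{align}
&\sum_{a,c}|w_{ac}\rangle\langle w_{ac}|=1,\qquad
\sum_c\langle w_{ac}|w_{a'c}\rangle=\frac{M}{M_1}\delta_{aa'},\nonumber\\
&\sum_a\langle w_{ac}|w_{ac'}\rangle=\frac{M}{M_2}\delta_{cc'} .
\label{frame}
\end{align}
Let $b^\dagger_{ac}$ create an electron in the orbital $w_{ac}$.
Then $\{b_{ac},b^\dagger_{a'c'}\}=\langle w_{ac}|w_{a'c'}\rangle$, and $\sum b^\dagger_{ac}b_{ac}$ is the number operator.
Define maps $T_c:\Lambda^NV_Q\otimes V_{Q_1}\to\Lambda^{N+1}V_Q$ by
\begin{equation}
T_c(\psi\otimes v_a)=b^\dagger_{ac}\psi .
\end{equation}
Up to a constant, $T_c$ multiplies a wave function $\Psi(x_1,\cdots,x_N;y)$ by $f_c(y)$ and antisymmetrizes it.
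From (\ref{frame}),
\begin{equation}
\sum_cT_cT_c^\dagger=N+1,\qquad
\sum_cT_c^\dagger T_c=\frac{M}{M_1}-E,
\label{TT}
\end{equation}
where the Hermitian exchange operator $E$ is
\begin{equation}
E=\sum_{a,a'}F_{a'a}\otimes|v_a\rangle\langle v_{a'}|,\quad
F_{a'a}=\sum_cb^\dagger_{a'c}b_{ac}.
\end{equation}

Let $\tr_1$ denote the partial trace over $V_{Q_1}$.
We have $\tr_1E=N$ and $\tr_1E^2=\sum F_{a'a}F_{aa'}$.
To bound the latter, introduce
\begin{equation}
G_{cc'}=\sum_ab^\dagger_{ac}b_{ac'},\quad
K=\sum b^\dagger_{a'c}b^\dagger_{ac'}b_{ac}b_{a'c'},
\end{equation}
where the last sum runs over all four indices.
Normal ordering with (\ref{frame}) gives, on $\Lambda^NV_Q$,
\begin{align}
\sum_{a,a'}F_{a'a}F_{aa'}&=\frac{M}{M_2}N-K,\nonumber\\
\sum_{c,c'}G_{cc'}G_{c'c}&=\frac{M}{M_1}N+K .
\end{align}
The opposite signs come from Fermi statistics.
Their sum is a Landau level version of the Casimir identity of skew Howe duality \cite{Howe}.
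Since $G_{c'c}=G_{cc'}^\dagger$, the second line is a nonnegative operator, and we obtain
\begin{equation}
\tr_1E^2\le N\Bigl(\frac{M}{M_1}+\frac{M}{M_2}\Bigr).
\label{Casimir}
\end{equation}

Put $\mu_2'=m-1$, and $\mu_s'=\mu_s$ for $s\ge3$.
Let $D\subset Z_N\otimes V_{Q_1}$ consist of the wave functions that vanish to order $\mu_s'$ at
\begin{equation}
x_1=\cdots=x_{s-1}=y
\label{collision}
\end{equation}
for all $2\le s\le\min(r,N+1)$.
By antisymmetry in the $x_i$, they vanish in the same way when $y$ meets any other $s-1$ electrons.
So for $\Psi\in D$, every term of $T_c\Psi$ vanishes to order $\mu_s'$ at every $s$-fold coincidence.
The leading Taylor term of an antisymmetric function in the relative coordinate of a pair has odd degree.
Hence the even order $m-1$ improves to $m$, and
\begin{equation}
T_cD\subset Z_{N+1}\quad\text{for all }c .
\label{into}
\end{equation}

Let $P$ and $P_D$ be the orthogonal projectors onto $Z_N\otimes V_{Q_1}$ and $D$.
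Put $P'=P-P_D$ and $\delta=\tr P'$.
The operator $\sum_cT_cP_DT_c^\dagger$ is supported on $Z_{N+1}$ by (\ref{into}), and it is at most $N+1$ by (\ref{TT}).
Taking its trace,
\begin{align}
(N+1)z_{N+1}&\ge\tr\Bigl[P_D\Bigl(\frac{M}{M_1}-E\Bigr)\Bigr]\nonumber\\
&=(M-N)z_N-\frac{M}{M_1}\delta+\tr(P'E).
\end{align}
The Schwarz inequality gives $|\tr(P'E)|^2\le\delta\tr(P'E^2)\le\delta\tr(PE^2)$.
With (\ref{Casimir}) we arrive at
\begin{align}
(N+1)z_{N+1}\ge{}&(M-N)z_N-\frac{M}{M_1}\delta\nonumber\\
&-\sqrt{\delta\,z_NN\Bigl(\frac{M}{M_1}+\frac{M}{M_2}\Bigr)} .
\label{step}
\end{align}
No information about the correlations in $Z_N$ has been used.

\vspace{3mm}
Next we count the constraints and take the thermodynamic limit.
Fix $0<\tau<1$, put $Q_1=\lfloor\tau Q\rfloor$, and let $I\to\infty$ with $X$, $m$ and $r$ fixed.
The locus (\ref{collision}) has $n(s-1)$ relative coordinates.
The number of monomials of degree less than $\mu_s'$ in them is
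\begin{equation}
J_s=\binom{n(s-1)+\mu_s'-1}{n(s-1)},\quad J_2=\binom{n+m-2}{n}.
\end{equation}
Consider functions in $V_Q^{\otimes(s-1)}\otimes V_{Q_1}$.
Order by order, their Taylor coefficients along (\ref{collision}) are sections of symmetric powers of the conormal bundle, twisted by $L^{(s-1)Q+Q_1}$.
These are fixed bundles on $X$ of total rank $J_s$.
By the asymptotic Riemann-Roch theorem, vanishing to order $\mu_s'$ imposes at most
\begin{equation}
R_s=J_s\,(s-1+\tau)^nM\,(1+o(1))
\end{equation}
linear conditions, where $o(1)$ does not involve $N$.
Freezing $x_1,\cdots,x_{s-1}$ shows that $Z_N\subset V_Q^{\otimes(s-1)}\otimes Z_{N-s+1}$.
The conditions act only on the first factor and on $y$.
Therefore
\begin{equation}
\delta\le\sum_{s=2}^{\min(r,N+1)}R_s\,z_{N-s+1}.
\label{delta}
\end{equation}

For a given filling $\nu$, define
\begin{align}
U&=\sum_{s=2}^rJ_s\,(2\nu)^{s-1}\Bigl(1+\frac{s-1}{\tau}\Bigr)^n,\label{U}\\
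C&=\nu\Bigl[1+\Bigl(\frac{\tau}{1-\tau}\Bigr)^n\Bigr].
\end{align}
We show that $\nu$ is attainable whenever, for some $\tau$,
\begin{equation}
\Gamma\equiv\nu+U+\sqrt{UC}<\tfrac12 .
\label{criterion}
\end{equation}
Suppose that $N\le\nu M$ and that
\begin{equation}
jz_j\ge\tfrac12Mz_{j-1}\qquad(1\le j\le N).
\label{ratio}
\end{equation}
This is true for $N=1$.
It implies $z_{N-s+1}\le(2\nu)^{s-1}z_N$.
Since $M_1/M\to\tau^n$, (\ref{delta}) becomes $\delta\le z_NM_1U(1+o(1))$.
We insert this in (\ref{step}) and use $M_2/M\to(1-\tau)^n$ to get
\begin{equation}
(N+1)z_{N+1}\ge Mz_N\,(1-\Gamma-o(1)),
\end{equation}
uniformly in $N\le\nu M$.
Thus, for large $I$, (\ref{ratio}) extends to $j=N+1$.
By induction, $z_N\ge(M/2)^N/N!$ for all $N\le\nu M$.
With (\ref{kernel}), this is (\ref{main}).

\vspace{3mm}
It remains to verify (\ref{criterion}) in the three cases.
For (A), take $\nu=(1.01/m)^n$ and $\tau=\frac34$.
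Summing $t^{\deg}$ over all monomials in the relative coordinates gives
\begin{equation}
J_s\le t^{-\mu_s}(1-t)^{-n(s-1)}\qquad(0<t<1).
\end{equation}
We choose $t=1-\eta/m$ with $0<\eta<3$.
The quantity $(1-\eta/m)^{-m}$ decreases with $m$, so it is at most $(1-\eta/3)^{-3}$.
The $s$-th term of (\ref{U}) is then at most $(2q_s^n)^{s-1}$, where
\begin{align}
q_s&=\frac{1.01\,\gamma_s}{\eta}\Bigl(1-\frac{\eta}{3}\Bigr)^{-\frac{3s}{2n}},\nonumber\\
\gamma_s&=\Bigl(1+\frac43(s-1)\Bigr)^{\frac1{s-1}}\le\frac73 .
\end{align}
This bound does not depend on $m$, and $\eta$ may be chosen separately for each $s$.
For $s\le n/50$ we take $\eta=2.7$, which gives
\begin{equation}
q_s\le1.01\cdot\frac{7}{8.1}\cdot10^{0.03}<0.94 .
\end{equation}
For $n/50<s\le2n/5$ we take $\eta=2$, which gives
\begin{equation}
q_s\le1.01\cdot\frac{3^{3/5}}{2}\,\gamma_s<0.977\,\gamma_s .
\end{equation}
As $\gamma_s\to1$ for $s\to\infty$, all $q_s$ are below $0.98$ once $n$ exceeds an absolute constant.
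Summing the geometric series, $U\le4(0.98)^n$ for large $n$.
Also $C=\nu(1+3^n)\le2(1.01)^n$, so that $UC\le8(0.99)^n$.
Hence $\Gamma\to0$ as $n\to\infty$, uniformly in $m$ and $r$.
This proves (A).

For (B), take $\tau=1/\sqrt2$.
Then $1+1/\tau$ and $\tau/(1-\tau)$ both equal $\sigma=1+\sqrt2$, and (\ref{nuB}) reads $\nu=\sigma^{-n}/(8J_2)$.
The $s=2$ term of $U$ is exactly $\frac14$.
For $n\ge2$ we have $J_2\ge3$, so $\nu<0.01$ and $C<0.05$.
For $r=2$ it follows that $\Gamma<0.38$.
A term with $s\ge3$ is at most
\begin{equation}
J_s\Bigl[\frac{1+(s-1)\sqrt2}{(1+\sqrt2)^{s-1}}\Bigr]^n .
\end{equation}
The bracket is less than one, while $J_s$ is a polynomial in $n$ at fixed $m$ and $s$.
These terms therefore tend to zero as $n\to\infty$, which proves (B).

For (C), take $r=2$ and $\nu=m^{-n}$, so that
\begin{equation}
U=2J_2\Bigl(\frac{1+1/\tau}{m}\Bigr)^n .
\end{equation}
The three corner cases are given below; the last three columns are upper bounds.
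\begin{center}
\begin{tabular}{ccccc|ccc}
\hline
$k$&$n$&$m$&$\tau$&$J_2$&$U$&$C$&$\Gamma$\\
\hline
6&21&3&$18/25$&22&0.369&0.0393&0.490\\
4&10&5&$4/5$&286&0.195&0.108&0.341\\
3&6&17&$7/8$&54264&0.436&0.0049&0.483\\
\hline
\end{tabular}
\end{center}
In each row we keep $\tau$ fixed and increase first $n$, then $m$.
Raising $n$ by one multiplies $U$ by
\begin{equation}
\frac{n+m-1}{n+1}\cdot\frac{1+1/\tau}{m}<1,
\end{equation}
and it lowers $C$ because $\tau/(1-\tau)<m$.
Raising $m$ also lowers $C$.
It lowers $U$ as well, since with $x=1/m$
\begin{equation}
\frac{J_2}{m^n}=\frac{(1-x^2)(1+2x)}{n!}\prod_{j=3}^{n-2}(1+jx)
\end{equation}
increases with $x$ on $0<x\le\frac13$.
Thus (\ref{criterion}) holds throughout the three ranges.
The inequality is strict, so it persists for $\nu$ slightly above $m^{-n}$.
This proves (C).

\vspace{3mm}
Let us state the consequences for the Laughlin-like liquid.
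In the ranges (A) and (C), for large $I$, the ground state energy of every $r$-body parent Hamiltonian is exactly zero on an interval of fillings that contains $m^{-n}$ in its interior.
The charge gap at $N=N_0$ vanishes, and a finite density of electrons can be added at no cost.
By (\ref{main}) and Stirling's formula, the ground state entropy per electron at $N=N_0$ is at least
\begin{equation}
n\ln m+1-\ln2
\end{equation}
in the thermodynamic limit.
The two-body Hamiltonians of \cite{CL} have the form (\ref{parent}), so their ground state on $\mathbb{C}P^n$ is not unique in the ranges (C) at large flux.
On fuzzy spheres of large dimension, a frustration-free Hamiltonian that singles out $\Phi_L$ at large flux must couple more than $\frac15k(k+1)$ electrons at a time.

The filling (\ref{nuB}) exceeds $m^{-n}$ by the factor $(m/\sigma)^n$ divided by a polynomial in $n$.
This factor grows exponentially already for $m=3$, because $\sigma=2.414\cdots$.
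The origin of the gain is visible in $R_2$.
A fixed vanishing order forbids only polynomially many relative states of a pair, each with at most about $2^nM$ center of mass states.
The Laughlin-like state pays the much larger price of $m^n$ orbitals per electron.

Several questions remain open.
The method does not reach the Zhang-Hu case $k=2$, nor $m=3$ for $k\le5$, and it does not conflict with the numerical results of \cite{WKD,Zhao}.
We have not shown that the constants $\frac25$ and $\sqrt2-1$ are optimal.
The results concern frustration-free Hamiltonians, and they leave the filled Landau level $m=1$ untouched.
Finally, the dense zero modes are obtained by counting, and it is not known whether the densest of them form an incompressible liquid.

\end{document}
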